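\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{result}{Result}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}

\title{Exact Critical Points for Strong Connectivity\\ in Hierarchical Directed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed network with a pronounced hierarchy can be dense and still have no giant strongly connected component. Existing theory estimates, by heuristic arguments, the trophic incoherence $F$ at which this component appears for a given mean degree $k$. We determine the critical point rigorously in two settings. In a deep hierarchy with Gaussian height differences it is $F_c=\gamma/(1+2\ln\alpha)$ for every branching factor $\alpha>1$, where $\gamma$ is the number of independent undirected cycles per edge. The transition is discontinuous, and we give the size of the jump and the extension to non-Gaussian differences. For a network drawn uniformly from all those with mean degree $k$ and incoherence below a given value, the critical point is $F_c=(7/8+o(1))/k$ for large $k$. This is smaller than the backward-edge estimate by a factor of order $k/\ln k$. Hence no single curve in the $(k,F)$ plane describes both classes of network.
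\end{abstract}

\section{Introduction}

Feedback in a directed network is confined to its strongly connected components. In classical random digraphs a giant such component appears when the branching factor $\alpha=\langle k^{\rm in}k^{\rm out}\rangle/\langle k\rangle$ exceeds one \cite{Karp,BS}, yet many empirical networks far above this value have none. Rodgers, Ti\v{n}o and Johnson \cite{RTJ} explained this through hierarchy, measured by the trophic incoherence $F$. They took the differences in trophic level to be Gaussian and treated the edges which point down the hierarchy as a branching process. This gave the criterion
\begin{equation}\label{eq:RTJ}
k\,\Phi\Big(-\sqrt{(1-F)/F}\Big)>1,
\end{equation}
where $k$ is the mean degree and $\Phi$ is the standard normal distribution function. The critical incoherence it predicts behaves as $1/(2\ln k)$ for large $k$.

The closest other prediction comes from the loop exponent of Johnson and Jones \cite{JJ}, whose sign Johnson \cite{Johnson} proposed as a test for a giant component. For the present definition of $F$, MacKay, Johnson and Sansom \cite{MJS} argued heuristically that hierarchy reduces the spectral radius by a factor $e^{-(1-F)/2F}$. This suggests the line $F=1/(1+2\ln\alpha)$. There are also rigorous results for digraphs with independent edges \cite{BGJ,CO}. These are stated in terms of a hidden connection kernel, and do not say what incoherence would be measured on the network.

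We first show that the measured incoherence of a sparse hierarchical network is that of its kernel multiplied by the number $\gamma$ of independent cycles per edge. This gives the exact phase boundary at finite degree, which differs from both earlier lines, together with the size of the giant component. We then drop the Gaussian assumption and ask about a typical network among all those of given degree and incoherence. Here the earlier predictions have the wrong order of magnitude, and the transition occurs at $kF=7/8$. All results are analytical.

\section{Background}

A network $G$ has $N$ labelled nodes, $L$ directed edges and $N_c$ weakly connected components. Reciprocal edges are allowed, while loops and repeated edges are not. The mean degree is $L/N$, and $S$ is the fraction of nodes in the largest strongly connected component. An event holds with high probability (whp) if its probability tends to one as $N\to\infty$ with all other parameters fixed. The letters $c$ and $C$ denote positive constants, and we ignore the rounding of quantities of order $N$.

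\subsection{Trophic Analysis}

For a function $g$ on the nodes, let $\nabla g$ be the vector with entry $g_j-g_i$ on the edge $i\to j$. The \emph{cost} of this edge is $(1-g_j+g_i)^2$, and the total cost is $\cE(G,g)=\|1-\nabla g\|^2$. The trophic levels $h$ minimise the total cost. Writing $\cE(G)$ for the minimum, the incoherence is $F=\cE(G)/L\in[0,1]$ \cite{MJS}. By least squares,
\begin{equation}\label{eq:pyth}
\cE(G)=\|Q1\|^2,\qquad \cE(G,g)=\cE(G)+\|\nabla(g-h)\|^2,
\end{equation}
where $Q$ projects orthogonally onto the cycle space $\ker\nabla^T$. This space has dimension $L-N+N_c$.

Given any heights on the nodes, we call a directed path \emph{non-ascending} if it ends no higher than it starts. The height differences around a cycle sum to zero. Averaging over starting points therefore shows that a directed cycle with more than $n$ edges contains a non-ascending path with exactly $n$ edges.

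\subsection{Generated Networks}

\paragraph{The hierarchical model.}
Let $Z$ have a continuous positive density $p$, mean $\mu\ge0$, variance $\sigma^2$ and finite exponential moments of all orders. Let $X$ be independent of $Z$, with density $b(x)=e^{-|x|/H}/2H$, where $H\ge1$ is the depth of the hierarchy. A typical edge will run from height $X$ to height $X+Z$. This pair has density $\nu(x,y)=b(x)p(y-x)$, and the average of its marginals is $\pi=(b+b*p)/2$.

Each node independently receives a height $x_i$ with density $\pi$ and an independent weight $w_i$. The weights take finitely many positive values and have mean one. The edges $i\to j$ are then present independently with probabilities
\begin{equation}\label{eq:model}
\min\left\{1,\ \frac{k\,w_iw_j}{N}\,\frac{\nu(x_i,x_j)}{\pi(x_i)\pi(x_j)}\right\}.
\end{equation}
For Gaussian $p$ this resembles the models of \cite{KJ,GHZ}, normalised so that the expected total degree of a node does not depend on its height. The mean degree tends to $k$. The branching factor for large $H$ is $\alpha=k\,\E w^2$, and we assume $\alpha>1$. Note that $b/\pi$ and $(b*p)/\pi$ equal $1+O(1/H)$ uniformly, and that $\ln\pi$ is Lipschitz with constant $1/H$.

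We use three known facts.
\begin{enumerate}
\item[(F1)] The network converges locally in probability to a branching tree \cite[Ch.~3]{vdH}. A node of height $x$ and weight $w$ has a Poisson number of further neighbours, with mean $2kw$. Each has an independent size-biased weight. It is an out-neighbour at height $y$ with density $\nu(x,y)/2\pi(x)$, or an in-neighbour with density $\nu(y,x)/2\pi(x)$. Degrees in \eqref{eq:model} are dominated by twice a binomial variable of bounded mean, so the mean squared degree and edge averages of bounded continuous local functions also converge.
\item[(F2)] The undirected graph has a giant component, since $2\alpha>1$. For each $\delta>0$ there are $M_0$ and $\delta'>0$ for which the following hold whp \cite[Sec.~3]{BJR}. All but $\delta N$ nodes outside the giant lie in components of size at most $M_0$. Deleting any $\delta'N$ edges reduces the size of the largest component by less than $\delta N$.
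\item[(F3)] Suppose there are finitely many node types, in positive limiting proportions, and independent edges with probabilities $P_{ab}/N$, where $P$ is irreducible. Then $S$ converges in probability to the average, over the starting type, of the product of the survival probabilities of the forward and backward Poisson branching processes \cite[Thm.~1]{BGJ}.
\end{enumerate}

\paragraph{The uniform ensemble.}
Here $G$ is chosen uniformly among all networks with $N$ nodes, $L=\lfloor kN\rfloor$ edges and $F\le f$. This is the maximum-entropy model when only the size, the mean degree and the bound on the incoherence are known. Unlike the coherence ensemble of \cite{JJ}, it does not fix the degree sequence.

\section{Results}

\subsection{Incoherence per Independent Cycle}

Trophic levels are fitted to the observed edges, so they absorb part of the disorder. Every tree, for example, has $F=0$. To quantify this effect, let $u<1$ solve $u=\E[we^{-2kw(1-u)}]$ and put
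\begin{equation}\label{eq:gamma}
\gamma=1-u^2-\frac1k\,\E\big[1-e^{-2kw(1-u)}\big].
\end{equation}
With $y=2kw(1-u)$ we have $k\gamma=\E[(1+e^{-y})(y/2-\tanh(y/2))]$, so $\gamma>0$.

\begin{result}\label{res:F}
In the hierarchical model, in probability as $N\to\infty$,
\[
\frac{L-N+N_c}{L}\to\gamma,\qquad F\to\gamma F_H,\qquad
F_H=\inf_g\E\big[(1-g(X+Z)+g(X))^2\big],
\]
where $g$ ranges over bounded measurable functions. As $H\to\infty$, $F_H\to F_0=\sigma^2/(\mu^2+\sigma^2)$.
\end{result}

Proportionality to the number of independent cycles is known for random flows generated by independent traits on a fixed graph \cite{SAT}. The difficulty here is that the graph itself depends on the heights.

The first limit follows from (F1). The finite components of the limit are trees, and they hold a fraction $\E e^{-y}$ of the nodes and $u^2$ of the edges. Hence $N_c/N\to\E e^{-y}-ku^2$.

For the second, let $r\in L^2(\nu)$ be the component of the constant function $1$ orthogonal to all differences $g(y)-g(x)$. Then $\|r\|_\nu^2=F_H$, and for almost every $x$,
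\begin{equation}\label{eq:balance}
\int r(x,y)\nu(x,y)\,dy=\int r(y,x)\nu(y,x)\,dy.
\end{equation}
Any $s\in L^2(\nu)$ defines a vector on the edges of $G$, with
\begin{equation}\label{eq:L2}
\E\|s\|^2\le kN\|s\|_\nu^2.
\end{equation}
Since $1-r$ is a limit of gradients, which $Q$ annihilates, \eqref{eq:L2} gives $LF=\|Qr\|^2$ almost surely.

We approximate $Q$ by powers of the local operator
\[
W=I-\tfrac12\nabla D^{-1}\nabla^T,
\]
where $D$ is the diagonal matrix of total degrees of the non-isolated nodes. Its spectrum lies in $[0,1]$, its fixed space is the cycle space, and its absolute row sums are at most 2.

We have $\operatorname{tr}W^m=L-N+\sum_iP^m_{ii}$, where $P$ is the lazy random walk on the undirected network and $P_{ii}=1$ at isolated nodes. By (F1), $\operatorname{tr}W^m/L$ has a limit $\gamma_m$. As $m\to\infty$, the return probabilities tend to zero on an infinite component, and their sum over a finite component tends to one. Thus $\gamma_m\to\gamma$.

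Now condition on the shape and weights of the limiting tree. Since the number of neighbours does not depend on height, the heights still form a stationary Markov chain along the tree, and each edge has law $\nu$. Refer all edges to the orientation away from the root, changing the sign of $r$ where necessary. The entries of $W^m$ then depend only on the shape. By \eqref{eq:balance}, the signed value of $r$ on an edge has mean zero given everything on the root's side of that edge. The values on distinct edges are therefore uncorrelated, and each has second moment $F_H$. Only the diagonal of $W^m$ contributes, so
\begin{equation}\label{eq:local}
\frac1L\langle r,W^mr\rangle\to\gamma_mF_H
\end{equation}
in probability. To apply (F1) here, approximate $r$ in $L^2(\nu)$ by bounded continuous functions. The error is controlled by \eqref{eq:L2} in the network and by the row sums in the tree.

Appendix~\ref{app:limits} shows that the limits $m\to\infty$ and $N\to\infty$ can be exchanged in \eqref{eq:local}, and that $F_H\to F_0$. This completes the proof.

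\subsection{Critical Point and Phase Diagram for Deep Hierarchies}

Let $\zeta>0$ solve $\zeta=k\,\E[w(1-e^{-w\zeta})]$, and define
\[
\chi=\min_{\theta}\E e^{-\theta Z},\qquad S_\infty=\E\big[(1-e^{-w\zeta})^2\big].
\]
The minimum is attained at some $\theta\ge0$, because $\mu\ge0$.

\begin{result}\label{res:deep}
In the hierarchical model, if $\alpha\chi<1$ then $S\to0$ in probability for all sufficiently large $H$. If $\alpha\chi>1$ and $\varepsilon>0$, then $|S-S_\infty|\le\varepsilon$ whp for all sufficiently large $H$.
\end{result}

The condition $\alpha\chi>1$ is the classical one for survival of a branching random walk with a barrier \cite{BLSW}.

Suppose first that $\alpha\chi<1$. Multiply the probabilities \eqref{eq:model} along a path and integrate over heights and weights. The expected number of non-ascending paths with $n$ edges is at most
\[
N\big[\alpha(1+O(1/H))\big]^n\,\PP(Z_1+\dots+Z_n\le0)\le N\vartheta^n,
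\]
where $\vartheta=\alpha\chi(1+O(1/H))<1$ for large $H$. The nodes of a cycle of length $j$ are covered by such a path with $j-1$ edges. The expected fraction of nodes on cycles longer than $n$ is therefore at most $\sum_{j>n}j\vartheta^{j-1}$, which is arbitrarily small. By (F1), the fraction on shorter cycles tends to zero. Hence $S\to0$.

Suppose next that $\alpha\chi>1$. A node in a large strong component has large in- and out-components. In the limiting tree these are independent given the root, with offspring means at most $kw(1+O(1/H))$. Survival probabilities are continuous in $k$, so $S\le S_\infty+\varepsilon$ whp for large $H$.

For the lower bound, divide the heights into cells $I_a=[a\Delta,(a+1)\Delta)$. Put
\[
p_\Delta(j)=\Delta\min\{p(z):|z-j\Delta|\le\Delta\}\quad\text{for }|j|\le J,
\]
and $p_\Delta(j)=0$ otherwise. As $\Delta\to0$ and $J\Delta\to\infty$, the sums $\sum_jp_\Delta(j)e^{-\theta j\Delta}$ converge to $\E e^{-\theta Z}$, locally uniformly in $\theta$. Their minimisers stay bounded, since $p$ has mass on both sides of zero, so their minima $\chi_\Delta$ tend to $\chi$.

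Consider the branching walk in which an individual of weight $w$ has a Poisson number of children at displacement $j$, with mean $(1-2\delta)kw\,p_\Delta(j)$ and size-biased weights. Fix $\delta,\Delta,J$ so that $(1-2\delta)\alpha\chi_\Delta>1$ and its survival probabilities are as close as we wish to $1-e^{-w\zeta}$. Tilting $p_\Delta$ to mean zero and applying the local central limit theorem gives $p_\Delta^{*n}(0)^{1/n}\to\chi_\Delta$. So for some $n$, each individual has on average more than one descendant $n$ generations later with its own cell and weight. These descendants form a supercritical branching process. With probability bounded below, an individual therefore has an infinite line of descent staying within $nJ$ cells of itself.

On survival the population tends to infinity, so almost surely some individual has such a line. Consequently, killing the walk at a sufficiently large distance from its start changes the survival probability arbitrarily little. The same holds for the reflected walk.

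For large $H$, the model \eqref{eq:model} dominates the irreducible finite-type model on the cells $|a|\le R$ with edge probabilities
\[
\frac{(1-\delta)kww'\,p_\Delta(a'-a)}{N\pi(I_{a'})}.
\]
Its forward and backward processes dominate the walk and its reflection, killed outside these cells. For large $R$, almost all the mass of $\pi$ lies inside these cells and far from the ends. Now (F3) gives $S\ge S_\infty-\varepsilon$ whp, which proves Result~\ref{res:deep}.

For Gaussian $Z$ we have $\chi=e^{-\mu^2/2\sigma^2}=e^{-(1-F_0)/2F_0}$. Combining Results~\ref{res:F} and~\ref{res:deep} gives the critical value of the \emph{measured} incoherence in a deep hierarchy:
\begin{equation}\label{eq:Fc}
F_c=\frac{\gamma}{1+2\ln\alpha}.
\end{equation}
In the limit $N\to\infty$ followed by $H\to\infty$, the fraction $S$ jumps from $0$ to $S_\infty$ at this value. Since $\Phi(-x)\le\frac12e^{-x^2/2}$ for $x\ge0$, the line \eqref{eq:RTJ} lies strictly above \eqref{eq:Fc}. This remains true if $k$ in \eqref{eq:RTJ} is replaced by the total degree $2k$. Table~\ref{tab} evaluates the formulas.

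\begin{table}[h]
\centering
\begin{tabular}{c|ccc|c}
$k$ & Backward edges \eqref{eq:RTJ} & $1/(1+2\ln k)$ & Exact \eqref{eq:Fc} & $S_\infty$\\\hline
2&1&0.42&0.21&0.63\\
5&0.59&0.24&0.19&0.99\\
10&0.38&0.18&0.16&1.00\\
100&0.156&0.098&0.097&1.00
\end{tabular}
\caption{Critical incoherence and size of the jump for Gaussian differences and equal weights.}\label{tab}
\end{table}

\subsection{Critical Point in the Uniform Ensemble}

\begin{result}\label{res:unif}
For every $\varepsilon>0$ there are $k_0$ and $c>0$ such that the following hold in the uniform ensemble, for all $k\ge k_0$ and $f\in[0,1]$.
\begin{enumerate}
\item[(i)] If $kf\le7/8-\varepsilon$, the number of nodes lying on directed cycles is bounded in probability as $N\to\infty$.
\item[(ii)] If $kf\ge7/8+\varepsilon$, then $S\ge c$ whp.
\end{enumerate}
\end{result}

Near the transition the constraint is saturated. For any $\delta>0$, we have $F\ge(1-\delta)f$ whp if $f$ is small and $kf\ge3/4$ (Appendix~\ref{app:count}).

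The constant has a simple informal explanation. Near the transition, most coherent networks have three layers of sizes $N/4$, $N/2$ and $N/4$, the proportions familiar from typical partial orders \cite{KR}. The allowance $kfN$ is spent on edges of cost one, which either stay within a layer or skip the middle layer. There are $7N^2/16$ places for such edges. The middle layer therefore contains a random digraph of mean degree $8kf/7$, which percolates at $kf=7/8$. The edges responsible are level ones, and the Gaussian approximation does not apply.

We prove part (i) next, and part (ii) in Appendix~\ref{app:super}.

\subsection{Absence of Long Cycles below the Critical Point}

Let $\Omega(L',E')$ count the networks with $L'$ edges and $\cE\le E'$, and put $\Omega_*(L')=(eN^2/4L')^{L'}$. Networks with two perfect layers give
\begin{equation}\label{eq:zero}
\Omega(L',0)\ge\binom{\lfloor N^2/4\rfloor}{L'}=\Omega_*(L')N^{-O(1)}\qquad\text{for }L'=O(N).
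\end{equation}
Fix $\delta$ small in terms of $\varepsilon$, and then take $k$ large. Call a network \emph{layered} if there are a set $U$ of at least $(1-\delta)N$ nodes and labels $\ell:U\to\{0,1,2\}$ with two properties. First, $\ell^{-1}\{1\}$ and $\ell^{-1}\{0,2\}$ each have at most $(\frac12+\delta)N$ nodes. Second, for every function $\phi$,
\begin{equation}\label{eq:poinc}
\sum_{\substack{i\to j\text{ in }U\\ \ell_j=\ell_i+1}}(\phi_j-\phi_i)^2\ \ge\ \frac{k}{512}\min_m\sum_{i\in U}(\phi_i-m)^2 .
\end{equation}
Appendix~\ref{app:layer} proves that, for $L'/N\to k$, at most $e^{-N/2}\Omega_*(L')$ networks with $L'$ edges and $\cE\le N$ fail to be layered. By \eqref{eq:zero}, these are a negligible fraction of $\Omega(L',E')$ whenever $0\le E'\le N$.

\paragraph{Adding one edge.}
Put $\eta=k^{-1/10}$ and consider a layered network with $\cE\le N$. Apply \eqref{eq:poinc} to $\phi=h-\ell$, for which the left side is at most $N$. After shifting $h$ by a constant, we find a set $U'\subseteq U$ of at least $(1-2\delta)N$ nodes on which $|h-\ell|\le\eta/5$.

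Let $n_0,n_1,n_2$ be the layer sizes in $U'$. There are $n_1(n_0+n_2)\ge(\frac14-O(\delta))N^2$ ordered pairs with label difference 1, each of cost at most $\eta$. Pairs with label difference 0 or 2 have cost at most $1+\eta$, and their number is at least
\[
n_1^2+n_0^2+n_2^2+n_0n_2-N\ \ge\ n_1^2+\tfrac34(n_0+n_2)^2-N\ \ge\ \big(\tfrac7{16}-O(\delta)\big)N^2.
\]
Add an edge of the second kind, and let $h'$ be the new levels. By \eqref{eq:pyth}, $\|\nabla(h'-h)\|^2\le2$ on the old network. By \eqref{eq:poinc}, the level difference across the new edge changes by $O(k^{-1/2})$. Its cost under $h'$ is therefore at least $(1-\eta)^2$. A network with $\cE\le E'$ has at most $E'/(1-\eta)^2$ such edges.

Let $\tau=7/8-\varepsilon$ and fix $y$ with $\max\{1,16\tau/7\}<y<2$. Double counting the two kinds of addition gives, for $E'\le\tau N$ and $L-o(N)\le L'\le L$,
\begin{align}
\Omega(L'-1,E'-1-\eta)&\le (y/N)\,\Omega(L',E'),\label{eq:a}\\
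\Omega(L'-1,E'-\eta)&\le(5k/N)\,\Omega(L',E').\label{eq:b}
\end{align}
Deleting an edge never increases $\cE$, so $L'\,\Omega(L',E')\le N^2\,\Omega(L'-1,E')$. Together with \eqref{eq:a}, this gives
\begin{equation}\label{eq:c}
\Omega(L',E'-2)\le(2/k)\,\Omega(L',E').
\end{equation}
Write $E=fL\le\tau N$, and let $n\le n_*=\lceil\ln^2N\rceil$. Applying \eqref{eq:b} $\lceil\eta n\rceil$ times and \eqref{eq:a} the remaining times gives
\begin{equation}\label{eq:n}
\Omega(L-n,E-n)\le5k\,\big[(5k)^\eta y/N\big]^n\,\Omega(L,E).
\end{equation}
Note that $(5k)^\eta\to1$ as $k\to\infty$.

\paragraph{Removing a path or cycle.}
Let $P$ be a directed cycle in $G$, or a path which is non-ascending for the trophic levels $h$ of $G$. Suppose it has $n\le n_*$ edges and $v\in\{n,n+1\}$ nodes. Delete its edges to obtain $G_0$, with levels $h^0$. The level differences $z_e$ of $h$ along $P$ have non-positive sum, so $\sum_P(1-z_e)^2\ge n+\sum_Pz_e^2$. By \eqref{eq:pyth},
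\[
\cE(G)\ge\cE(G_0)+n+x,\qquad x=\|\nabla(h-h^0)\|^2_{G_0}+\sum_{e\in P}z_e^2 .
\]
We count the pairs $(G_0,P)$, with $P$ written as a sequence of nodes, in three cases.

If $G_0$ is not layered, there are at most $N^ve^{-N/2}\Omega_*(L)\le e^{-N/3}\Omega(L,E)$ pairs.

If $x\ge\delta n$, then \eqref{eq:c} bounds the number of pairs by $N^v(2/k)^{\delta n/2-1}\Omega(L-n,E-n)$.

Finally, suppose that $G_0$ is layered and $x<\delta n$. Fix $\ell$ and $U'$ for $G_0$. At most $4\delta n$ edges of $P$ have $|z_e|>1/2$. By \eqref{eq:poinc}, $h-h^0$ is within $1/8$ of a constant at all but $O(\delta n/k)$ nodes of $U$. An edge of $P$ inside $U'$ which avoids both exceptions joins equal labels, because $\frac12+\frac14+\frac25\eta<1$. Call a step \emph{admissible} if it joins equal labels in $U'$ or has an end outside $U'$. All but $5\delta n$ steps of $P$ are then admissible.

To count such sequences, put $\psi=1$ on $U'$ and $\psi=3$ elsewhere. For every $i$, the sum of $\psi_j$ over admissible steps $i\to j$ is at most $(\frac12+7\delta)N\psi_i$. The sum over all steps is at most six times this bound. The number of sequences is therefore at most
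\[
3N^v\big(\tfrac12+7\delta\big)^{v-1}\sum_{j\le5\delta n}\binom nj6^j
\ \le\ 6N^v\big(\tfrac12+O(\delta\ln\tfrac1\delta)\big)^n,
\]
and there are at most $\Omega(L-n,E-n)$ choices of $G_0$.

Now apply \eqref{eq:n} and recall that $y/2<1$. For small $\delta$ and large $k$, the expected number of sequences $P$ in $G$ is at most
\[
C_kN^{v-n}\vartheta^n+e^{-N/3},\qquad\vartheta<1.
\]
Taking $n=n_*$ and $v=n+1$ shows that whp there is no non-ascending path with $n_*$ edges, and hence no longer cycle. Taking $v=n$ and summing over $n\le n_*$ shows that the expected number of nodes on the remaining cycles is bounded. This proves Result~\ref{res:unif}(i).

\section{Discussion and Potential Applications}

Equation \eqref{eq:Fc} can be used without knowing the hidden heights. One divides the total cost by the number of independent cycles, in place of the number of edges, and tests whether
\[
\frac{LF}{L-N+N_c}>\frac1{1+2\ln\alpha}.
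\]
The correction plays the same role as the residual degrees of freedom in a regression, and it matters most in sparse networks. The derivation also shows why \eqref{eq:RTJ} is too demanding in this model. A path can descend overall while taking some of its steps upwards, so the backward edges need not percolate by themselves.

The two ensembles also set a limit on what $k$ and $F$ can predict. Take $k$ large and $1/k\le f<\gamma/(1+2\ln k)$. A uniformly chosen network then has incoherence close to $f$ and a giant strong component. A deep Gaussian hierarchy with equal weights and the same mean degree and incoherence has none. In applications it is therefore worth inspecting the distribution of level differences before choosing a critical line.

These are statements about large random networks, and we have not tested them on data. Equation \eqref{eq:Fc} requires a deep hierarchy, and its Gaussian assumption concerns the hidden heights. Result~\ref{res:unif} is asymptotic in $k$. Neither contradicts the empirical agreement reported in \cite{RTJ}, where finite networks were classed as strongly connected when $S\ge0.9$. The uniform ensemble with a prescribed degree sequence remains open.

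\section{Conclusion}

We have proved two critical points for strong connectivity. In deep Gaussian hierarchies the giant component appears discontinuously at $F_c=\gamma/(1+2\ln\alpha)$. Among all networks of given mean degree and incoherence it appears at $F_c\sim7/(8k)$. Hierarchy governs the transition in both cases, but the critical value depends on how the incoherence is spread over the edges.

\appendix

\section{Limits of the Incoherence}\label{app:limits}

\paragraph{Exchange of limits.}
Write $r=Qr+\nabla\phi$, choosing $\phi$ to have median zero on each weak component. Then $\|\nabla\phi\|\le\|r\|$, and whp both $\|r\|^2$ and $\|\nabla\phi\|_1$ are at most $CN$.

We claim that for every small $\delta$ there is an $M$ such that whp $|\phi|\le M$ at all but $4\delta N$ nodes. Suppose more than $\delta N$ nodes of the giant have $\phi>M$. At least half of the giant has $\phi\le0$. So for each $s\in(0,M)$, deleting the edges between $\{\phi\le s\}$ and $\{\phi>s\}$ shrinks the largest component by at least $\delta N$. By (F2) there are at least $\delta'N$ such edges. Integrating over $s$ gives $\delta'NM\le CN$, which fails for large $M$. The same argument applies to $-\phi$. On the components of size at most $M_0$ we have $\sum|\phi_i|\le M_0CN$, so Markov's inequality and (F2) finish the claim.

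Write $\phi=\phi'+\phi''$, where $\phi'$ is $\phi$ truncated at $\pm M$. Then
\[
\langle r,W^mr\rangle-\|Qr\|^2=\langle r,W^m\nabla\phi'\rangle+\langle W^mr,\nabla\phi''\rangle .
\]
Since $\lambda(1-\lambda/2)^{2m}\le1/m$ on $[0,2]$, we have $\|W^m\nabla D^{-1/2}\|\le m^{-1/2}$. The first term is therefore at most $\|r\|M\sqrt{2L/m}$ in modulus.

We have $|\nabla\phi''|\le|\nabla\phi|$ on every edge. The support $T$ of $\nabla\phi''$ has $O(\sqrt\delta N)$ edges whp, because the mean squared degree is bounded. For any $m_0$ and any bounded continuous $r'$, the second term is at most
\[
\|r\|\Big(\|(W^m-W^{m_0})r\|+\|r-r'\|+2^{m_0}\|r'\|_\infty|T|^{1/2}\Big).
\]
By \eqref{eq:local}, $\|(W^m-W^{m_0})r\|^2/L\to F_H(\gamma_{2m}-2\gamma_{m+m_0}+\gamma_{2m_0})$, which is small for all $m\ge m_0$ once $m_0$ is large. Choose in turn $m_0$, $r'$, $\delta$, $M$ and $m$. Both terms, divided by $L$, become arbitrarily small with probability arbitrarily close to one. Hence $\|Qr\|^2/L\to\gamma F_H$.

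\paragraph{The deep limit.}
Truncated linear functions give $F_H\le\min_a\E(1-aZ)^2=F_0$. Conversely, take a bounded $g$ with $\E(1-g(X+Z)+g(X))^2\le1$. Let $B(z)$ and $A(z)$ be the mean and the root mean square of $g(X+z)-g(X)$, so that $\E A(Z)^2\le4$.

For $s,v\in[0,1]$, the triangle inequality and the bound $b(x-s)\le e^{s/H}b(x)$ give $A(s)\le A(s+v)+e^{1/2}A(v)$. Averaging over $v$, and using that $p$ is bounded below on $[0,2]$, gives $A(s)\le C$ independently of $g$ and $H$. Thus for $s\in[0,1]$,
\[
|B(z+s)-B(z)-B(s)|=\Big|\int\big(g(x+s)-g(x)\big)\big(b(x-z)-b(x)\big)dx\Big|\le C(e^{|z|/H}-1).
\]
Insert this in both sides of the identity
\[
\int_0^1[B(z+s)-B(s)]\,ds=\int_0^z[B(v+1)-B(v)]\,dv.
\]
We obtain $|B(z)-zB(1)|\le C(1+|z|)(e^{|z|/H}-1)$. By Jensen's inequality,
\[
\|1-g(X+Z)+g(X)\|_2\ge\|1-B(Z)\|_2\ge\sqrt{F_0}-O(1/H).
\]
Hence $F_H\to F_0$.

\section{Counting Coherent Networks}\label{app:count}

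Let $L/N\to k$, $t=kf\ge1/2$ and $\Omega_*=\Omega_*(L)$. We count the networks with $\cE\le tN$. All estimates hold for $f$ small and $N$ large in terms of $k$ and $f$. The symbol $o(\cdot)$ refers to $f\to0$, uniformly in $t\ge1/2$. In this appendix $\eta=1/\lceil f^{-1/10}\rceil$ and $\beta=f^{0.78}$.

\paragraph{Most levels are near integers.}
Reduce $h$ modulo 6 and round it to the nearest multiple of $\eta$, obtaining $\bar h$. Form an undirected graph $\Gamma$ by joining $i$ and $j$ when $\bar h_j-\bar h_i$ is within $2\eta$ of $\pm1$ modulo 6. It has no triangles. Each edge of $G$ with cost at most $\eta^2$ is an edge of $\Gamma$, in a direction fixed by $\bar h$. At most $2f^{0.8}L$ edges have larger cost.

The number of networks for which $\Gamma$ has at most $(1-\beta)N^2/4$ edges is thus at most
\[
(6/\eta)^N\,\frac{(N^2/4)^L}{L!}\sum_{j\le2f^{0.8}L}\binom Lj4^j(1-\beta)^{L-j}\ \le\ \Omega_*e^{-\beta L/3}\ \le\ \Omega_*e^{-N}.
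\]
Here we used $1/k\le2f$ and $f^{0.8}\ln(1/f)=o(\beta)$. We discard these networks, which are negligible by \eqref{eq:zero}.

For the others we follow the standard proof of Mantel's theorem. The sum of $d(i)+d(j)$ over the edges of $\Gamma$ is $\sum_id(i)^2\ge4e(\Gamma)^2/N$, so some edge $ij$ has $d(i)+d(j)\ge(1-\beta)N$. Its two neighbourhoods are disjoint. Shift $h$ so that $h_i=0$. Every node in these neighbourhoods then has its level within $5\eta$ of an integer.

We assign to $G$ a \emph{description} $(\ell,B)$. Here $\ell_i$ is the nearest integer to $h_i$, modulo 6, and $B$ is the set of nodes farther than $5\eta$ from an integer. Since $|B|\le\beta N$, there are $e^{o(1)N}$ choices of $B$.

\paragraph{Networks with a given description.}
The cost of an edge $i\to j$ is at least $c_{ij}$, given by the first line which applies:
\[
c_{ij}=\begin{cases}
0&\ell_j-\ell_i\equiv1,\text{ or }i,j\in B,\\
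0.24&\text{exactly one of }i,j\text{ is in }B,\\
(1-10\eta)^2&\ell_j-\ell_i\equiv0\text{ or }2,\\
3&\text{otherwise.}
\end{cases}
\]
Let the \emph{profile} $a=(a_0,\dots,a_5)$ list the fractions of nodes with each label. With indices modulo 6, put
\[
\rho(a)=\sum_ja_ja_{j+1},\qquad q(a)=\sum_j(a_j^2+a_ja_{j+2})\in[\tfrac16,1].
\]
The quantity $\rho$ is at most the product of the even and odd masses, so $\rho\le1/4$. Equality requires both masses to be $1/2$, with every occupied even label adjacent to every occupied odd label. The profile is then $(\frac14+s,\frac12,\frac14-s)$ on three consecutive labels, with $|s|\le\frac14$. We call these \emph{three-layer profiles}. They have $q=\frac7{16}+s^2\le\frac12$.

Let $\PP_{\ell,B}$ make each edge present independently with odds
\[
\omega_{ij}=\frac{4k}{N}\Big(\frac f{4q}\Big)^{c_{ij}}.
\]
Since $\eta\ln f\to0$, pairs in the third line have odds $(1+o(1))t/qN$. Since $\beta^2$, $\beta f^{0.24}$ and $f^3$ are all $o(f)$,
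\[
\sum_{i\ne j}\omega_{ij}\le N\big[4k\rho+t+o(t)\big].
\]
A network with this description has $\sum_{i\to j}c_{ij}\le tN$. Its probability under $\PP_{\ell,B}$ is therefore at least $e^{-\sum\omega_{ij}}(4k/N)^L(f/4q)^{tN}$. For any property $\mathcal A$, the number of networks with description $(\ell,B)$ and property $\mathcal A$ is consequently at most
\begin{equation}\label{eq:upper}
\Omega_*\exp\Big\{N\Big[t\ln\frac{4eq}{f}-k(1-4\rho)+o(t)\Big]\Big\}\,\PP_{\ell,B}(\mathcal A).
\end{equation}

\paragraph{Lower bounds.}
Fix a labelling with a three-layer profile. Choose $fL$ edges with label difference 0 or 2, and the rest with difference 1. All these networks have $F\le f$, so Stirling's formula gives
\begin{equation}\label{eq:lower1}
\Omega(L,fL)\ge\Omega_*\exp\Big\{N\Big[t\ln\frac{4eq}{f}-o(t)\Big]\Big\}.
\end{equation}
Comparing \eqref{eq:lower1} with \eqref{eq:upper} at $(1-\delta)f$, summed over descriptions, proves the saturation claim made after Result~\ref{res:unif}.

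Now suppose that $t$ is bounded and the profile is fixed, with three positive entries. We can then also sum over labellings. Guess the label of a node to be bottom if its in-degree is at most $\sqrt k$, otherwise top if its out-degree is at most $\sqrt k$, and otherwise middle. The edges of cost one spoil at most $2tN/\sqrt k$ guesses. The relevant degrees from the other edges are hypergeometric with mean of order $k$, so by Chebyshev's inequality they spoil $O(N/k)$ guesses on average.

At least half of the constructed pairs of labelling and network thus have only $o(1)N$ wrong guesses. Each network occurs in at most $e^{o(1)N}$ such pairs. Writing $\Psi(a)=-\sum_ja_j\ln a_j+t\ln q(a)$, we obtain
\begin{equation}\label{eq:lower2}
\Omega(L,fL)\ge\Omega_*\exp\Big\{N\Big[t\ln\frac{4e}{f}+\Psi(a)-o(1)\Big]\Big\}.
\end{equation}

\section{Coherent Networks are Layered}\label{app:layer}

Apply Appendix~\ref{app:count} with $t=1$, and fix $\xi$ small in terms of $\delta$. By \eqref{eq:upper}, descriptions with $\rho\le\frac14-\xi$ account for at most $\Omega_*e^{N(O(\ln k)-4\xi k)}$ networks. By compactness, every other profile is close to a three-layer profile.

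Let $A$ be the middle layer and $A'$ the union of the two adjacent layers. Under $\PP_{\ell,B}$, the edges between them with label difference 1 form a random bipartite graph, with edge probability $p_1\sim4k/N$. By Chernoff's bound, except with probability $2^{N+1}e^{-\xi^2kN/3}$, all $T\subseteq A$ and $T'\subseteq A'$ satisfy
\begin{equation}\label{eq:disc}
\big|e(T,T')-p_1|T||T'|\big|\le\xi kN.
\end{equation}
By \eqref{eq:upper}, for large $k$ all the exceptions so far amount to at most $\Omega_*e^{-N/2}$ networks. It remains to deduce \eqref{eq:poinc} from \eqref{eq:disc}.

Expected degrees in the bipartite graph are below $3k$. So by \eqref{eq:disc}, at most $\xi N$ nodes on each side have degree above $4k$. Remove them, leaving $n$ nodes with at least $N/3$ on each side. Let $\partial T$ be the number of edges leaving a set $T$ in the remaining graph. If $|T|\le n/2$, the complete bipartite graph has at least $N|T|/6$ edges leaving $T$. Hence
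\[
\partial T\ge k|T|/2-2\xi kN\ge k|T|/4\qquad\text{for }8\xi N\le|T|\le n/2.
\]
Take a largest set $T$, possibly empty, with $|T|\le n/2$ and $\partial T\le k|T|/8$. Then $|T|<8\xi N$. Let $U$ be the rest of the $n$ nodes, which has the required layer sizes for small $\xi$.

Suppose that some $Y\subseteq U$ with $|Y|\le|U|/2$ sends fewer than $k|Y|/8$ edges to $U\setminus Y$. Then $\partial(T\cup Y)<k|T\cup Y|/8$, so maximality forces $|T\cup Y|>n/2$. The complement $U\setminus Y$ has between $|U|/2$ and $n/2$ nodes. Its boundary is therefore at least $k|U|/8>k|T\cup Y|/8$, a contradiction.

The graph on $U$ thus has isoperimetric number at least $k/8$ and degrees at most $4k$. By the discrete Cheeger inequality \cite{Mohar}, the Laplacian gap is at least the squared isoperimetric number divided by twice the maximum degree. This is $k/512$, which gives \eqref{eq:poinc}.

\section{The Giant Component above the Critical Point}\label{app:super}

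If Result~\ref{res:unif}(ii) were false, it would fail along a sequence with $k\to\infty$, $c\to0$ and $t=kf\ge7/8+\varepsilon$. Some subsequence falls under one of the three cases below. In each case we find a fixed $c>0$ which works for all large $k$.

We use the following observation. If all strong components have fewer than $|K|/3$ nodes, then the node set $K$ \emph{splits}: it can be divided into two parts of size at least $|K|/3$ with no edge from the second to the first. To see this, take an initial segment of a topological ordering of the components.

\paragraph{Case 1: $t$ has a finite limit.}
Consider $\Psi$ at the limiting value of $t$. Its maximisers among three-layer profiles have three positive entries, because the entropy has infinite slope at the boundary. Moreover, in terms of the parameter $s$,
\[
\Psi(s)-\Psi(0)\le-4s^2+\tfrac{16}7ts^2.
\]
For $t<7/4$ the maximum is therefore at $s=0$, where $t/2q=8t/7>1$. For $t\ge7/4$ we have $t/2q\ge t>1$ at any maximiser.

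Sum \eqref{eq:upper} over descriptions and divide by \eqref{eq:lower2}. A profile $a$ contributes at most
\[
\exp\{N[\Psi(a)-\Psi_{\max}-k(1-4\rho(a))+o(1)]\}\,\max_{\ell,B}\PP_{\ell,B}(\mathcal A),
\]
and there are polynomially many profiles. By compactness, those outside any fixed neighbourhood of the maximisers are negligible for large $k$. Inside a small neighbourhood, the bracket is below any prescribed positive number. There, the middle layer with $B$ removed carries under $\PP_{\ell,B}$ a binomial random digraph on $n\approx N/2$ nodes, with mean degree at least some fixed $d>1$.

It suffices to show that this digraph has a cycle of length $cn$ with probability at least $1-e^{-cn}$, where $c$ depends only on $d$. We use the depth-first search argument of Krivelevich and Sudakov \cite{KS}. Choose $d'<d$ and $\delta>0$ with $d'(1-\delta)^2>1$. Expose the edges in two independent rounds, with probabilities $d'/n$ and $(d-d')/n$.

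Search the first round until $\delta n$ nodes have been visited. If the stack has fewer than $\delta^2n$ nodes, then at least $\delta(1-\delta)n$ finished nodes have each been tested against all $(1-\delta)n$ unvisited ones. The first $\delta(1-\delta)^2n^2$ tests then found at most $\delta n$ edges, which is exponentially unlikely. Otherwise the stack is a directed path with at least $\delta^2n$ nodes. Except with exponentially small probability, the second round supplies an edge from its last third to its first third.

\paragraph{Case 2: $t\to\infty$ and $f\to0$.}
There are now only $e^{o(t)N}$ descriptions. Compare \eqref{eq:upper} with \eqref{eq:lower1} at $q=1/2$. Profiles with $\rho\le\frac14-\xi$ are negligible, since $k/t\to\infty$. For small $\xi$, the others have $\ln2q\le1/100$ and contribute at most $e^{tN/100+o(t)N}\max\PP_{\ell,B}(\mathcal A)$.

Their middle layer with $B$ removed has at least $N/3$ nodes, and edge probability at least $t/N$. The probability that it splits is at most $2^Ne^{-tN/81}$. Hence $S\ge1/9$ whp.

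\paragraph{Case 3: $f\ge f_0>0$.}
Put $\eta^2=f_0/10$. We first show that, for some $c>0$, whp a set $K$ of $cN$ nodes has its levels in an interval of length $\eta$. Sort the nodes by level into $1/c$ equal groups. If every group spans more than $\eta$, an edge of cost at most 4 joins groups at most $3/\eta+1$ apart. At least $3L/4$ edges have cost at most 4, as $F\le1$. The number of such networks is thus at most $c^{-N}\Omega_*[8(Cc/\eta)^{3/4}]^L$. By \eqref{eq:zero}, this is negligible for small $c$ and large $k$.

Now suppose that $G$ has such a set $K$ and that $S<c/6$. Fix a small $\delta<c/2$, and put $m=\delta L$ and $j=\eta^2m$. Let $Y$ be the $\delta N$ nodes of lowest total degree, which meet $m'\le2m$ edges. Split $K\setminus Y$ into parts $K_1,K_2$ of size at least $cN/6$, with no edge from $K_2$ to $K_1$. We modify $G$ in three steps.
\begin{enumerate}
\item Delete the edges meeting $Y$, and move $Y$ to the level one above the bottom of the interval containing $K$.
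\item Delete $m$ further edges which carry at least a fraction $\delta/2$ of the remaining cost. A random choice carries a fraction at least $\delta$ on average, so at least a proportion $\delta/2$ of the choices qualify.
\item Add $j$ edges from $K_2$ to $K_1$, and $m+m'-j$ edges from $K\setminus Y$ to $Y$.
\end{enumerate}
After step 2 the cost is at most $fL-mf_0/2$. Step 3 adds at most $2j+3m\eta^2=mf_0/2$. The result therefore lies in the ensemble.

Put $\Theta=N^2/L$. With $C$ depending only on $c$, the number of ways to modify $G$ is at least
\[
\frac\delta2\binom{L-m'}m\binom{|K_1||K_2|}j\binom{|K\setminus Y||Y|}{m+m'-j}
\ \ge\ \frac\delta2\,C^{-m}\delta^{-m-j}\Theta^{m+m'}.
\]
Conversely, the sets $Y,K_1,K_2$ identify all the added edges. For given $m'$, a network therefore arises in at most
\[
4^N\binom{N^2}m\binom{2\delta N^2}{m'}\le4^Ne^{3m}\delta^{-m}\Theta^{m+m'}
\]
ways. Summing over $m'$, the networks under consideration form a fraction at most
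\[
O(L/\delta)\,4^N\big(Ce^3\delta^{\eta^2}\big)^{m}
\]
of the ensemble. Choose $\delta$ so that the last bracket is below $1/e$. The fraction then tends to zero once $\delta k>\ln4$. This completes the proof of Result~\ref{res:unif}.

\end{document}
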